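\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[textheight=220mm,textwidth=150mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ques}[theo]{Question}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\DeclareMathOperator{\pexp}{\mathnormal{p}-exp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\bU{{\bf U}}
\def\bW{{\bf W}}
\def\cO{{\mathcal O}}
\def\cD{{\mathcal D}}
\def\m{{\mathfrak m}}
\def\Top{{\rm Top}}
\def\Soc{{\rm Soc}}
\def\si{\sigma}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\endpf{\hfill$\Box$\medskip}

\title{Brauer groups of abelian varieties with given\\ Newton polygon and $a$-number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
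\maketitle

\begin{abstract}
Let $\bU_A$ be the unipotent part of the Brauer group of an abelian variety $A$ of dimension $g$ over an algebraically closed field of characteristic $p>0$. Grammatica, Skorobogatov and Yang proved that its $p$-exponent is at most $g-1$ when $p$ is odd. For every $p$, every Newton polygon $\nu$ and every $a$-number $a$ we find the exact maximum of the $p$-exponent, with and without a principal polarisation. For $a\ge3$ it is $\lfloor2\nu(g-a+1)\rfloor$. We also determine which sets occur as the set of lengths of the Witt factors of $\bU_A$. These sets can have gaps, even for principally polarised $A$.
\end{abstract}

\tableofcontents

\section*{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$ and an abelian variety $A$ of dimension $g$ over $k$. Modulo its maximal divisible subgroup, ${\rm Br}(A)$ is the group of $k$-points of a connected unipotent quasi-algebraic group $\bU_A$, see \cite[Cor.~1.7]{GSY}. Up to isogeny, $\bU_A$ is a product $\bW_{n_1}\times\ldots\times\bW_{n_r}$ of truncated Witt groups. We call the positive integers $n_i$ the {\em lengths} of $\bU_A$. Their sum is determined by the Newton polygon $\nu\colon[0,2g]\to\R$ of $A$. The largest length is the $p$-exponent $\pexp(\bU_A)$, and it varies within an isogeny class. How large can it be?

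Grammatica, Skorobogatov and Yang \cite[Thm.~3.8, Prop.~3.12]{GSY} showed for $p\neq2$ that $\pexp(\bU_A)\le g-1$, with equality for a certain supersingular variety. Outside the supersingular case they use work of Lau, Nicole and Vasiu \cite{LNV}, which gives the bound $2\nu(g)$. Zhang \cite[Thm.~F]{Zh} brought in the $a$-number: for supersingular $A$ with $g\ge3$, and any $p$, he proved that
$$\lceil(g-1)/a\rceil\le\pexp(\bU_A)\le g-a+1,$$
and that the $p$-exponent is $g-1$ if $a=1$ and at most $g-2$ if $a=2$. Yang \cite{Ya} showed that the lengths are $1,2,\ldots,g-1$ for every supersingular variety with $a=1$, and listed the isogeny classes of $\bU_A$ for $g=4$ and $g=5$.

Our main result is the optimal bound in terms of both $\nu$ and $a$. We leave aside the ordinary case, where $\bU_A=0$. Write $e(\nu,a)$ for the maximum of $\pexp(\bU_A)$ over the abelian varieties over $k$ with Newton polygon $\nu$ and $a$-number $a$, and $e^{\rm pp}(\nu,a)$ for the maximum over the principally polarised ones.

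\begin{main}\label{A}
Let $p$ be any prime, and let $\nu\colon[0,2g]\to\R$ be a symmetric Newton polygon which is not ordinary. The $a$-numbers that occur with $\nu$, with or without a principal polarisation, are the integers $1\le a\le2\nu(g)$. For $a\ge3$ we have
$$e(\nu,a)=e^{\rm pp}(\nu,a)=\lfloor2\nu(g-a+1)\rfloor.$$
In the remaining cases we have $e(\nu,1)=e^{\rm pp}(\nu,1)=2\nu(g)-1$ and
$$e(\nu,2)=\max\{1,\lfloor\nu(g-1)+\nu(g-2)\rfloor\},\qquad
e^{\rm pp}(\nu,2)=\max\{1,\lfloor2\nu(g-2)\rfloor\}.$$
\end{main}

For the supersingular polygon the upper bounds are those of Zhang, and Theorem \ref{A} says that each of them is attained. For every other polygon it gives $\pexp(\bU_A)\le\min\{g-a,g-2\}$, which includes a positive answer to \cite[Question 5.2]{GSY}. The gain can be much larger. If $g=30$ and the slopes are $1/3$ and $2/3$, then $g-1=29$ and $2\nu(g)=20$, whereas $e(\nu,a)$ decreases from $19$ to $7$ as $a$ goes from $1$ to $20$. In this example $e(\nu,2)=19$ but $e^{\rm pp}(\nu,2)=18$.

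It was asked in \cite[Question 5.5]{GSY} whether every integer between $1$ and the $p$-exponent is a length of $\bU_A$. The answer is negative, and only the length $1$ is forced.

\begin{main}\label{B}
Let $p$ be any prime.

{\rm(i)} A non-empty finite set of positive integers is the set of lengths of $\bU_A$ for some abelian variety $A$ over $k$ if and only if it contains $1$.

{\rm(ii)} For every $n\ge3$ there is a principally polarised abelian variety $A$ over $k$ of dimension $36n+3$ such that six of the Witt factors of $\bU_A$ have length $4n$ or $4n+1$, and all the others have length at most $3n+1$.
\end{main}

Here is an outline of the proofs.

\begin{itemize}
\item In Section \ref{s1} we express the $p$-exponent through the denominators of the operators $F^t\pi$, where $\pi$ is a slope projector. This is a form of the level torsion of Vasiu \cite{Va}, see also \cite{LNV}. We derive it from the description of the lengths as elementary divisors of a skew matrix, which is used in \cite{Ya} and rests on the localisation of \cite{Br}.

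\item In Section \ref{s2} we read off these operators on ${\rm H}^1_{\rm cris}(A/W)$ from the inverse of $1-F$ over a family of valued skew fields. The problem reduces to inverting an $a\times a$ matrix. The valuation of its determinant depends only on $\nu$, and its entries are all small, so Cramer's rule gives a saving that grows with $a$. Valuations on the Dieudonn\'e ring are used in \cite{LNV} for $a=1$. Schur complements and Dieudonn\'e determinants are applied in \cite{Ya} to ${\rm H}^2_{\rm cris}(A/W)$ in the supersingular case.

\item In Section \ref{s3} we prove Theorem \ref{A}. The extremal Dieudonn\'e modules are defined over $\F_p$, and we bound their exponents from below by a residue computation.

\item In Section \ref{s4} we prove Theorem \ref{B}. We use Kraft's circular words, a Bockstein map of the kind used in \cite{Ya} for $g\le5$, and cyclic crystals, whose unipotent groups are also studied in \cite{DX} and \cite{Zh}.
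\end{itemize}

\section{Preliminaries}\label{s1}

\subsection{Notation}\label{not}

Let $W=W(k)$ and $K=W[1/p]$, with Frobenius $\si$ and valuation $v$ such that $v(p)=1$. Dieudonn\'e modules are free of finite rank over $W$. The $a$-number of $M$ is $\dim_kM/(FM+VM)$. We write $\pi_\mu$ for the projector of $M[1/p]$ onto its part of slope $\mu$, and $m_\mu$ for the dimension of that part. A principal quasi-polarisation is a perfect alternating form on $M$ with $\langle Fx,y\rangle=\langle x,Vy\rangle^\si$.

A Newton polygon $\nu\colon[0,2g]\to\R$ is symmetric if $\nu(2g-x)=\nu(x)+g-x$. Then $2\nu(g)\in\Z$, and the slopes on $[0,g]$ are at most $1/2$. We identify vertices and edges with their projections to $[0,2g]$, and count $0$ and $2g$ as vertices. For $0\le s\le1$ put $\bar s=\min(s,1-s)$ and
$$\kappa(s)=\min_x\big(\nu(x)+(g-x)s\big)=\sum_\mu m_\mu\min(\mu,s)-gs.$$
Then $\kappa(s)=\kappa(\bar s)$ and $\kappa(1/2)=\nu(g)$. Hence
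\begin{equation}\label{leg}
\kappa(s)-d\bar s\le\nu(g-d)\qquad\text{for } 0\le d\le g,
\end{equation}
with equality exactly when $\nu$ has a supporting line of slope $\bar s$ at $g-d$.

For an F-crystal $L$ put $\varphi=F/p$ and $L'=L\cap\varphi^{-1}L$. Following \cite[\S1]{GSY}, let $\bU_L$ be the cokernel of $1-\varphi\colon L'\to L$. This is a connected unipotent quasi-algebraic group, and $\bU_A=\bU_{\wedge^2M}$ for $M={\rm H}^1_{\rm cris}(A/W)$. We use the following known facts.

\smallskip

(F1) Every Dieudonn\'e module with symmetric Newton polygon comes from an abelian variety over $k$. If it has a principal quasi-polarisation, it comes from a principally polarised one. Indeed, every symmetric polygon occurs for a principally polarised variety \cite{Oo}, the polygon determines both the isocrystal and the polarised isocrystal \cite{Ko}, and a change of lattice is realised by a $p$-power quasi-isogeny.

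(F2) Removing the summands of slopes $0$ and $1$ from $M$ does not change $\bU_{\wedge^2M}$, see \cite[Cor.~2.12, 2.13]{GSY}.

(F3) If the $a$-number of $M$ is at least $2$, then $\bU_{\wedge^2M}\neq0$, see \cite[Remark 2.3]{GSY}.

\smallskip

The operation in (F2) also preserves the $a$-number, the existence of a principal quasi-polarisation, and the values of the formulae in Theorem \ref{A}. So {\em in Sections \ref{s2} and \ref{s3} we assume that all slopes of $\nu$ lie strictly between $0$ and $1$.} In particular, $a\ge1$.

\subsection{Unipotent groups from skew matrices}

Let $z$ be a variable with $zc=\si(c)z$ for $c\in K$. Given bases of the source and the target, we identify a $\si^t$-linear map having matrix $C$ with the matrix $Cz^t$. Composition then becomes multiplication. For a semilinear endomorphism $T$ of $L[1/p]$, let $v(T)$ be the least valuation of an entry of its matrix in a basis of $L$.

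Let $\cO$ be the ring of series $\sum_{t\in\Z}c_tz^t$ with $c_t\in W$ and $c_t\to0$ as $t\to-\infty$. It is $p$-adically complete and $\cO/p$ is a skew field, so matrices over $\cO$ have elementary divisors. Let $P_+,P_0,P_-$ be the projectors of $L[1/p]$ onto the parts where $\varphi$ has positive, zero and negative slopes. Over $\cO[1/p]$ we have
\begin{equation}\label{inv}
(1-\varphi)^{-1}=\sum_{t\ge0}\varphi^t(P_++P_0)-\sum_{t<0}\varphi^tP_-.
\end{equation}
Let $\Phi_L$ be the matrix of $1-\varphi\colon L'\to L$. Its entries lie in $W[z]$. For the next lemma compare \cite[Lemma 2.2]{Ya}.

\begin{lem}\label{smith}
If the elementary divisors of $\Phi_L$ over $\cO$ are $p^{n_i}$, then $\bU_L$ is isogenous to $\prod_i\bW_{n_i}$, where $\bW_0=0$.
\end{lem}
{\em Proof.} Take $m$ larger than $\pexp(\bU_L)$ and all $n_i$. Then $\bU_L$ is the cokernel of $\Phi_L$ acting on a power of $\bW_m$. Call an element $u$ of $R=(W/p^m)[z^{\pm1}]$ primitive if it is non-zero modulo $p$. Such an element acts on $\bW_m$ as an isogeny, and $R/Ru$ has finite length over $W$. For any $u'\in R$ the classes of the $z^iu'$ therefore satisfy a monic relation, so $u''u'\in Ru$ for some primitive $u''$. The same holds with left and right exchanged.

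Thus, choosing pivots of least valuation, we can diagonalise $\Phi_L$ over $R$ by elementary operations and by multiplying rows and columns by primitive elements. These operations are isogenies, and they are invertible over $\cO/p^m$. The diagonal entries are then $p^{n_i}$ times primitive elements. \endpf

\begin{prop}\label{crit}
Let $n\ge0$. Then $p^n\bU_L=0$ if and only if the operators
$$\varphi^tP_+\ \ (t\ge0),\qquad\varphi^tP_0\ \ (t\in\Z),\qquad\varphi^tP_-\ \ (t<0)$$
all have valuation at least $-n$.
\end{prop}
{\em Proof.} Put $Y=p^n(1-\varphi)^{-1}$. By Lemma \ref{smith}, $p^n\bU_L=0$ if and only if $p^n\Phi_L^{-1}$ is integral, that is, every term of $Y$ maps $L$ to $L'$. As $\varphi Y=Y-p^n$, this holds if and only if every term of $Y$ maps $L$ to $L$. By (\ref{inv}) our condition is sufficient.

The same argument applies to the ring of series with $c_t\to0$ as $t\to+\infty$. Over that ring (\ref{inv}) holds with $P_0$ moved to the second sum. Subtracting the terms of the two expansions shows that the condition is necessary. \endpf

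\section{The inverse of $1-F$ on a Dieudonn\'e module}\label{s2}

In this section $M$ has Newton polygon $\nu$ and $a$-number $a$.

\subsection{Reduction to an $a\times a$ matrix}

Let $s\in(0,1)$ be irrational. Let $\cD_s$ be the completion of $K[z^{\pm1}]$ for the valuation
$$v_s\Big(\sum c_tz^t\Big)=\min_t\,(v(c_t)-ts).$$
A non-zero element has a unique term of least valuation, so $\cD_s$ is a skew field. We write $O(r)$ for a matrix all of whose entries have valuation at least $r$. Thus $z^{-1}$ and $pz$ are $O(\bar s)$, and $p$ is $O(2\bar s)$.

The valuation of the Dieudonn\'e determinant \cite[Ch.~IV]{Ar} is a homomorphism $v_s\det\colon{\rm GL}_n(\cD_s)\to\R$. Elimination with pivots of least valuation shows that an $n\times n$ matrix which is $O(r)$ has $v_s\det\ge nr$. Cramer's rule holds with its usual proof: the entry $(i,j)$ of $\Psi^{-1}$ has valuation $v_s\det\Psi^{ji}-v_s\det\Psi$, where $\Psi^{ji}$ is $\Psi$ without row $j$ and column $i$.

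Over $\cD_s$ the operator $1-F$ has the inverse
\begin{equation}\label{Rs}
R_s=\sum_{t\ge0}\sum_{\mu>s}F^t\pi_\mu-\sum_{t<0}\sum_{\mu<s}F^t\pi_\mu.
\end{equation}
Consider the $a$-dimensional vector spaces
$$\Soc=(FM\cap VM)/pM,\qquad\Top=M/(FM+VM).$$
The operators $F^{-1}$ and $V^{-1}$ induce semilinear maps $\Soc\to\Top$. Choose bases of these spaces, and let $X$ and $Y$ be lifts to $W$ of the matrices of the two maps.

\begin{prop}\label{schur}
There are bases of the source $M$ and of the target $M$, independent of $s$, in which
\begin{equation}\label{fact}
R_s=\left(\begin{pmatrix}1_a\\0\end{pmatrix}+O(\bar s)\right)\Psi^{-1}
\Big(\begin{pmatrix}1_a&0\end{pmatrix}+O(\bar s)\Big)+O(0)
\end{equation}
for a matrix $\Psi\in{\rm GL}_a(\cD_s)$ such that
$$\Psi=Xz^{-1}-Ypz+O(2\bar s),\qquad v_s\det\Psi=\kappa(s).$$
In particular, $a\le2\nu(g)$.
\end{prop}
{\em Proof.} On a simple isocrystal of rank $h$ and slope $c/h$ with its standard cyclic basis, elimination reduces $1-F$ to $\diag(1,\ldots,1,1-p^cz^h)$. Hence
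$$v_s\det(1-F)=\sum_\mu m_\mu\min(0,\mu-s)=\kappa(s)-gs.$$
Choose a basis $e_1,\ldots,e_{2g}$ of $M$ such that $VM$ is spanned by $pM$ and the $e_j$ with $j>g$. Put $f_j=Fe_j$ for $j\le g$ and $f_j=V^{-1}e_j$ for $j>g$. The $f_j$ form a basis of $M$. Let $\Delta=\diag(z^{-1}1_g,1_g)$ and $\Phi=(1-F)\Delta$. Then $v_s\det\Phi=\kappa(s)$, and the columns of $\Phi$ are
$$e_jz^{-1}-f_j\quad(j\le g),\qquad e_j-f_j\,pz\quad(j>g).$$
Let $\Phi_0$ be the constant term of $\Phi$. Modulo $p$, its first $g$ columns are a basis of $FM/pM$ and its last $g$ columns are a basis of $VM/pM$. So its cokernel modulo $p$ is $\Top$. Its kernel modulo $p$ is identified with $\Soc$ by
$$\gamma\longmapsto u=\sum_{j\le g}f_j\gamma_j=\sum_{j>g}e_j\gamma_j.$$
For such $\gamma$, the coefficients of $z^{-1}$ and of $-pz$ in $\Phi\gamma$ have classes $F^{-1}u$ and $V^{-1}u$ in $\Top$.

Take $P,Q\in{\rm GL}_{2g}(W)$ with $P\Phi_0Q\equiv\diag(0_a,1_{2g-a})\bmod p$, such that the first $a$ columns of $Q$ lift the basis of $\Soc$ and the first $a$ rows of $P$ lift the coordinates on $\Top$. Then
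$$P\Phi Q=\begin{pmatrix}\Phi_{11}&\Phi_{12}\\ \Phi_{21}&\Phi_{22}\end{pmatrix}
=\begin{pmatrix}Xz^{-1}-Ypz+O(2\bar s)&O(\bar s)\\O(\bar s)&1+O(\bar s)\end{pmatrix}.$$
The Schur complement $\Psi=\Phi_{11}-\Phi_{12}\Phi_{22}^{-1}\Phi_{21}$ has the two stated properties, and
$$R_s=\Delta Q\left[\begin{pmatrix}1\\-\Phi_{22}^{-1}\Phi_{21}\end{pmatrix}\Psi^{-1}
\begin{pmatrix}1&-\Phi_{12}\Phi_{22}^{-1}\end{pmatrix}+\diag(0,\Phi_{22}^{-1})\right]P.$$
Here $\Delta Q=\diag(0_g,1_g)Q+O(\bar s)$. The first $a$ columns of $\diag(0_g,1_g)Q$ reduce to the basis of $\Soc\subset M/pM$, so they are part of a basis of $M$. Constant changes of the two bases now give (\ref{fact}).

Finally, $\Psi=O(\bar s)$ gives $a\bar s\le\kappa(s)$. Letting $s$ tend to $1/2$ we get $a\le2\nu(g)$. \endpf

\subsection{Bounds for the entries}

Call a real $2g\times2g$ matrix $(\rho_{ij})$ a {\em bound} for $M$ if there are bases of the source and the target in which $v_s((R_s)_{ij})\ge-\rho_{ij}$ for all $i,j$ and all irrational $s\in(0,1)$.

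\begin{prop}\label{bounds}
{\rm(i)} The constant matrix $\rho_{ij}=\nu(g-a+1)$ is a bound for $M$.

{\rm(ii)} Suppose that $a=1$, or that $a=2$ and $\nu(g)>1$. Then $M$ has a bound equal to $\nu(g-a+1)$ in a single row or a single column, and to $\nu(g-a)$ elsewhere.

{\rm(iii)} Suppose that $a=2$, $\nu(g)\ge2$, and $M$ has a principal quasi-polarisation. Then one of $\rho_{ij}=\nu(g-2)$ and $\rho_{ij}=\nu(g-1-n_{ij})$ is a bound for $M$. Here $n_{ij}\in\{0,1,2\}$ counts how many of the two indices differ from $1$.
\end{prop}
{\em Proof.} (i) By Cramer's rule, $\Psi^{-1}=O((a-1)\bar s-\kappa(s))$. Now apply (\ref{fact}) and (\ref{leg}).

(ii) If $a=1$, every column of the main term of (\ref{fact}) but the first is $O(\bar s-\kappa(s))$, and we apply (\ref{leg}).

Let $a=2$. We claim that the maps $F^{-1},V^{-1}\colon\Soc\to\Top$ kill a common line or have their images in a common line. Otherwise either one of them is bijective, or both have rank one, with distinct kernels and distinct images. In the first case $\kappa(s)=v_s\det\Psi=2\bar s$ for all $s$ on one side of $1/2$. In the second case we can choose the bases so that $\Psi=\diag(z^{-1},-pz)+O(2\bar s)$, whence $\kappa(s)=1$ for $s$ near $1/2$. Both cases give $\nu(g)=\kappa(1/2)=1$, contrary to the hypothesis.

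So we can assume that the first row or the first column of $\Psi$ is $O(2\bar s)$. By Cramer's rule the second column, respectively the second row, of $\Psi^{-1}$ is $O(2\bar s-\kappa(s))$. By (\ref{fact}) and (\ref{leg}), all columns, respectively all rows, of $R_s$ but the first are $O(-\nu(g-2))$.

(iii) The quasi-polarisation puts $\Soc$ and $\Top$ in duality, and
$$\langle u,V^{-1}u'\rangle=\langle F^{-1}u,u'\rangle^\si\qquad\text{for }u,u'\in\Soc.$$
Thus the kernel of each of the two maps is the orthogonal of the image of the other. By the claim, either both maps vanish, or both have rank one, with the same kernel and the same image.

If both vanish, then $\Psi^{-1}=O(2\bar s-\kappa(s))$ and we get the first bound. Otherwise we can arrange that $v_s(\Psi_{22})=\bar s$ and that the other three entries are $O(2\bar s)$. Then $\psi=\Psi_{11}-\Psi_{12}\Psi_{22}^{-1}\Psi_{21}$ has valuation $\kappa(s)-\bar s$, and
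$$\Psi^{-1}=\begin{pmatrix}1\\O(\bar s)\end{pmatrix}\psi^{-1}\begin{pmatrix}1&O(\bar s)\end{pmatrix}+O(-\bar s).$$
By (\ref{fact}) we obtain $v_s((R_s)_{ij})\ge\min\{(1+n_{ij})\bar s-\kappa(s),\,-\bar s\}$. This gives the second bound, because $\bar s\le1/2\le\nu(g)-3/2\le\nu(g-3)$. \endpf

\section{Abelian varieties}\label{s3}

\subsection{The upper bound for the $p$-exponent of $\bU_A$}

\begin{lem}\label{wedge}
If $(\rho_{ij})$ is a bound for $M$ with non-negative entries, then
$$\pexp(\bU_{\wedge^2M})\le\Big\lfloor\max_{i\neq i',\ j\neq j'}(\rho_{ij}+\rho_{i'j'})\Big\rfloor.$$
\end{lem}
{\em Proof.} Let $s'<\mu<s''$ be close to a slope $\mu$. By (\ref{Rs}), for every $t\in\Z$ the operator $F^t\pi_\mu$ is the difference of the terms of degree $t$ of $R_{s'}$ and $R_{s''}$. Letting $s'$ and $s''$ tend to $\mu$ we find
$$v\big((F^t\pi_\mu)_{ij}\big)\ge t\mu-\rho_{ij}.$$
Let $P$ be one of the projectors $P_+,P_0,P_-$ for $L=\wedge^2M$. Then
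\begin{equation}\label{proj}
\varphi^tP(x\wedge y)=p^{-t}\sum F^t\pi_\mu x\wedge F^t\pi_{\mu'}y,
\end{equation}
summed over the ordered pairs of slopes for which $\mu+\mu'-1$ has the corresponding sign. So each entry of $\varphi^tP$ is a sum of terms $\pm p^{-t}(F^t\pi_\mu)_{ij}(F^t\pi_{\mu'})_{i'j'}$ with $i\neq i'$ and $j\neq j'$. For the values of $t$ in Proposition \ref{crit} we have $t(\mu+\mu'-1)\ge0$, so such a term has valuation at least $-\rho_{ij}-\rho_{i'j'}$. This valuation is an integer, and Proposition \ref{crit} gives the result. \endpf

\noindent{\em Proof of the upper bounds in Theorem} \ref{A}. By Proposition \ref{bounds} (i) and Lemma \ref{wedge}, the $p$-exponent is always at most $\lfloor2\nu(g-a+1)\rfloor$. This settles the case $a\ge3$. It also settles the case $a=2$, $\nu(g)=1$, where it gives at most $1$.

In the other cases with $a\le2$, Proposition \ref{bounds} (ii) gives $\lfloor\nu(g-a+1)+\nu(g-a)\rfloor$. Since $0<\nu(g)-\nu(g-1)\le1/2$, for $a=1$ this is
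\begin{equation}\label{a1}
\lfloor\nu(g)+\nu(g-1)\rfloor=2\nu(g)-1=\lfloor2\nu(g-1)\rfloor.
\end{equation}

There remains the principally polarised case with $a=2$ and $\nu(g)>1$. If $1/2$ is a slope, then $2\nu(g-1)\in\Z$, and as in (\ref{a1}) we have
\begin{equation}\label{a2}
\lfloor\nu(g-1)+\nu(g-2)\rfloor=\lfloor2\nu(g-2)\rfloor,
\end{equation}
so nothing more is needed. Otherwise $g$ is a vertex, so $\nu(g)\ge2$. The edge ending at $g$ has slope in $(0,1/2)$, hence length at least $3$. Thus $\nu(g-1)+\nu(g-3)=2\nu(g-2)$, and each of the bounds in Proposition \ref{bounds} (iii) gives $\lfloor2\nu(g-2)\rfloor$. \endpf

\subsection{Dieudonn\'e modules defined over $\F_p$}

Let $S=\Z_p[F,V]/(FV-p)$, a subring of the commutative field $\Q_p(F)$, and let $*$ be the involution exchanging $F$ and $V$. On matrices, $*$ denotes the conjugate transpose, and $H$ is {\em hermitian} if $H^*=H$. The graded ring of $S$ with respect to $\m=(F,V)$ is the polynomial ring $\F_p[F,V]$.

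Let $w_\mu$ be the Gauss valuation on $\Q_p(F)$ with $w_\mu(F)=\mu$. For $\phi\in\Q_p(F)$ let $\res_\mu\phi\in\Q_p$ be the sum of the residues of $\phi\,dF/F$ at the poles of valuation $\mu$, and put $\res=\sum_\mu\res_\mu$. By the residue theorem, $\res\phi$ is the constant term of $\phi$ at $\infty$ minus its constant term at $0$. Likewise, $\res_\mu\phi$ is the difference of the constant terms of the Laurent expansions of $\phi$ on thin annuli on the two sides of the circle $v(F)=\mu$. This gives the first of the formulae
\begin{equation}\label{res}
v(\res_\mu\phi)\ge w_\mu(\phi),\qquad\res_{1-\mu}(\phi^*)=-\res_\mu\phi.
\end{equation}
The second holds because $*$ changes the sign of $dF/F$.

For an integer $j\in[0,2g]$ put $y_j=p^{\lceil\nu(j)\rceil}F^{g-j}$. Then $y_j^*=y_{2g-j}$. We have $y_j\in\m^{2\nu(g)}$, since $2\nu(j)+g-j\ge2\nu(g)$ for $j\le g$. Let $J_0$ be the set of vertices of $\nu$. Let $J\supset J_0$ be a set of integers in $[0,2g]$ stable under $j\mapsto2g-j$, and put
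$$f=f_J=\sum_{j\in J}y_j.$$
Then $f=f^*\in\m^{2\nu(g)}$, $f\equiv F^g+V^g\bmod p$, and $w_\mu(f)=\kappa(\mu)$. The valuations of the roots of $f$ are the slopes of $\nu$.

\begin{lem}\label{module}
Let $H$ be an $a\times a$ matrix with entries in $\m$ and $\det H\in\Z_p^\times f$. Put $M_0=S^a/HS^a$. Then $M=W\otimes_{\Z_p}M_0$ is a Dieudonn\'e module with Newton polygon $\nu$ and $a$-number $a$. Every row vector $\eta\in S^a$ defines a linear form $\xi\colon M\to W$ such that
$$\xi(F^t\pi_\mu\theta)=\res_\mu(F^t\eta H^{-1}\theta)\qquad\text{for }\theta\in S^a,\ t\in\Z.$$
If $H$ is hermitian, then $M$ has a principal quasi-polarisation.
\end{lem}
{\em Proof.} The module $M_0$ is killed by $f$, so it is finitely generated over $\Z_p$. It is torsion-free because $f$ is not a zero divisor in $S/p$, so that $H$ is injective modulo $p$. The characteristic polynomial of $F$ on $M_0$ is $F^gf$, and $M_0/\m M_0=\F_p^a$. This proves the first statement.

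We have $\res(r/f)\in\Z_p$ for $r\in S$, because $f$ is a unit both in $\Z_p((F^{-1}))$ and in $\Z_p((V^{-1}))$. Also $\res(S)=0$. So $\xi(\theta)=\res(\eta H^{-1}\theta)$ is a linear form $M_0\to\Z_p$. On $M_0[1/p]$ the projector $\pi_\mu$ is a polynomial in $F$, congruent to $1$ modulo the factor of $f$ of slope $\mu$ and to $0$ modulo the other factors. This gives the formula.

Let $H$ be hermitian, and put $\langle\theta',\theta\rangle=\res(\theta'^*H^{-1}\theta)$. This form is alternating by (\ref{res}), and it makes $F$ and $V$ adjoint. The socle of $S/(p,f)=\F_p[F,V]/(FV,F^g+V^g)$ is spanned by $F^g$, and $\res(F^g/f)=1$. Hence the pairing $\res(rr'/f)$ on $S/f$ is perfect. If $\theta$ is orthogonal to $M_0$ modulo $p$, it follows that $fH^{-1}\theta\equiv f\theta''\bmod p$ for some $\theta''\in S^a$. Multiplying by $H$ and cancelling $f$ gives $\theta\equiv H\theta''\bmod p$. So the form is perfect. \endpf

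Put $T=F+V$ and consider the following five cases, in which $b\ge1$. We always assume that $a\le2\nu(g)$. In cases (c), (d), (e) we also assume that $1/2$ is not a slope. The number $d$ will be used in \S\ref{attain}.
\begin{center}
\begin{tabular}{c|c|c|cccc}
case&$a$&$d$&$r_{11}$&$r_{22}$&$r_{21}$&$r_{12}$\\ \hline
(a)&$1$&$1$&$F$&$V$&$1$&$p$\\
(b)&$2b+1$&$a-1$&$F^{2b}$&$V^{2b}$&$p^b$&$p^b$\\
(c)&$2$&$2$&$TF$&$TV$&$T$&$Tp$\\
(d)&$2b+2$&$a-1$&$TF^{2b}$&$TV^{2b}$&$Tp^b$&$Tp^b$\\
(e)&$2$&$3/2$&$F$&$V^2$&$V$&$p$
\end{tabular}
\end{center}

\begin{lem}\label{table}
In each case, and for each $J$, there are a matrix $H$ as in Lemma \ref{module}, rows $\eta_1,\eta_2\in S^a$ and columns $\theta_1,\theta_2\in S^a$ such that $\eta_iH^{-1}\theta_j=r_{ij}/f$. In cases {\rm(a)--(d)} the matrix $H$ is hermitian.
\end{lem}
{\em Proof.} For $b\ge0$ let $u$ be the column with entries $u_i=F^{b-i}V^i$, $0\le i\le b$. Let $C$ be the $b\times(b+1)$ matrix with $V$ on the diagonal, $-F$ just above it, and zeros elsewhere. Then $Cu=0$, and the signed maximal minors of $C$ form the vector $\pm u$. For a square matrix $G$ of size $b+1$ put
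$$H(G)=\begin{pmatrix}G&C^*\\C&0\end{pmatrix}.$$
Laplace expansion gives $\det H(G)=\pm u^*Gu$. If this is non-zero, the upper left block of $H(G)^{-1}$ is $uu^*/(u^*Gu)$. Indeed, $Cx=0$ forces $x=cu$, and then $Gx+C^*x'=\theta$ gives $c\,u^*Gu=u^*\theta$.

Every $h=h^*\in\m^{2b+1}$ equals $u^*Gu$ for a hermitian $G$ with entries in $\m$. To see this, write $h$ as a $\Z_p$-linear combination of $p^{b+1}$ and of elements $y+y^*$, where $y$ is a monomial in $F$ and $V$ of degree greater than $2b$. For $p^{b+1}$ use $pE_{00}$, where the $E_{ij}$ are the matrix units. For $y+y^*$ write $y=u_i^*\gamma u_j$ with $\gamma\in\m$, and use $\gamma E_{ij}+\gamma^*E_{ji}$.

In cases (a) and (b) take $H=H(G)$ with $u^*Gu=f$, where $b=0$ in case (a). In case (b) the $r_{ij}$ are the four corner entries of $uu^*$, and we take coordinate vectors. In case (a) take $(\eta_1,\eta_2)=(F,1)$ and $(\theta_1,\theta_2)=(1,V)$.

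In cases (c) and (d) write $a=2b+2$ with $b\ge0$. The number $N=\nu(g)$ is an integer greater than $b$. We have $f\in\Z_p[T]$. The constant term of this polynomial is the value of $f$ at $F=\sqrt{-p}$, which has valuation $N$ because $1/2$ is not a slope. So $cf=Th-p^N$ for some $c\in\Z_p^\times$ and $h=h^*$. From $Th\in\m^{2N}$ we get $h\in\m^{2N-1}\subset\m^{2b+1}$. Choose $G$ as above with $u^*Gu=h$, let $\beta$ be the column $(V^{N-b},0,\ldots,0)$, and put
$$H=\begin{pmatrix}H(G)&\beta\\ \beta^*&T\end{pmatrix}.$$
The Schur complement of $T$ is $H(G')$ with $G'=G-p^{N-b}T^{-1}E_{00}$, and $u^*G'u=cf/T$. Hence $\det H=\pm cf$, and the upper left block of $H^{-1}$ is $Tuu^*/(cf)$. Take the same vectors as before, with the $\eta_i$ multiplied by $c$.

In case (e) write $f=h_1F+h_2V$ with $h_1,h_2\in\m$, and let $H$ have rows $(h_1,h_2)$ and $(V,-F)$. The first column of $H^{-1}$ has entries $F/f$ and $V/f$. Take the coordinate rows for $\eta_1,\eta_2$, and $\theta_1=(1,0)$, $\theta_2=(V,0)$. \endpf

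Put $c_\mu(r)=\res_\mu(r/f)$. By (\ref{res}) we have
\begin{equation}\label{apriori}
v(c_\mu(r))\ge w_\mu(r)-\kappa(\mu),\qquad c_{1-\mu}(r^*)=-c_\mu(r).
\end{equation}
Let $[j_1,j_2]$ be an edge of $\nu$, of slope $\lambda$ and length $l=j_2-j_1$. For $j\in\Z$ put $\gamma_J(j)=c_\lambda(F^{g-j})$. Its {\em excess} is its valuation minus the lower bound $(g-j)\lambda-\kappa(\lambda)$. The excess of $\gamma_J(j)-\gamma_{J_0}(j)$ is defined by the same rule.

\begin{lem}\label{edge}
{\rm(i)} For every $J$, the numbers $\gamma_J(j_1)$ and $\gamma_J(j_2)$ have excess $0$.

{\rm(ii)} If $j\not\equiv j_1\bmod l$, then $\gamma_{J_0}(j)$ has positive excess.

{\rm(iii)} Let $\lambda<1/2$ and $0<n<l$. Let $(j,j')$ be $(j_1-n,j_1+n)$ or $(j_2+n,j_2-n)$, and put $J=J_0\cup\{j',2g-j'\}$. Then $\gamma_J(j)-\gamma_{J_0}(j)$ has excess $\lceil\nu(j')\rceil-\nu(j')$.
\end{lem}
{\em Proof.} Let $\tilde f_J$ be the sum of the $y_i$ with $i\in J\cap[j_1,j_2]$. Then $w_\lambda(f_J-\tilde f_J)>w_\lambda(f_J)$, so by (\ref{res}) we may replace $f_J$ by $\tilde f_J$ in each denominator below. All roots of $\tilde f_J$ have valuation $\lambda$, so after this replacement $\res_\lambda$ becomes $\res$.

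(i) The function $F^{g-j_1}/\tilde f_J$ equals $p^{-\nu(j_1)}$ at $\infty$ and vanishes at $0$. The case of $j_2$ is the same, with $0$ and $\infty$ exchanged.

(ii) Both expansions of $F^{g-j}/(y_{j_1}+y_{j_2})$ involve only exponents congruent to $j_1-j$ modulo $l$.

(iii) We have $1/f_J-1/f_{J_0}=-(y_{j'}+y_{j'}^*)/(f_Jf_{J_0})$. Since $j'<g$ and $\lambda<1/2$, we have $w_\lambda(y_{j'}^*)>w_\lambda(y_{j'})$, so $y^*_{j'}$ can be dropped. If $j=j_1-n$, the function $F^{g-j}y_{j'}/(\tilde f_J\tilde f_{J_0})$ vanishes at $0$ and equals $p^{\lceil\nu(j')\rceil-2\nu(j_1)}$ at $\infty$. As $(g-j)\lambda-\kappa(\lambda)=\nu(j')-2\nu(j_1)$, the excess is as stated. The other case is the same, with $0$ and $\infty$ exchanged. \endpf

\subsection{The upper bound is attained}\label{attain}

\begin{prop}\label{lower}
In each of the cases {\rm(a)--(e)} there is a set $J$ for which the module $M$ given by Lemmas \ref{module} and \ref{table} satisfies $\pexp(\bU_{\wedge^2M})\ge\lfloor2\nu(g-d)\rfloor$.
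\end{prop}
{\em Proof.} Put $x=g-d$ and $\rho=2\nu(x)$. We may assume that $x>0$. Let $\xi_1,\xi_2$ be the linear forms attached to $\eta_1,\eta_2$. Consider
$$\Theta=(\xi_1\wedge\xi_2)\big(\varphi^tP(\theta_1\wedge\theta_2)\big),$$
where either $P=P_+$ and $t=0$, or $P=P_0$ and $t\in\Z$. In case (e) we only use $P_0$. By Proposition \ref{crit} it is enough to make $v(\Theta)\le-\lfloor\rho\rfloor$. By (\ref{proj}),
$$\Theta=p^{-t}\sum_{\mu,\mu'}\Big(c_\mu(F^tr_{11})\,c_{\mu'}(F^tr_{22})-c_\mu(F^tr_{21})\,c_{\mu'}(F^tr_{12})\Big),$$
summed over $\mu+\mu'>1$ or over $\mu+\mu'=1$, respectively.

Expand the $r_{ij}$ into monomials. Then $\Theta$ is a sum of terms $\pm p^{-t}c_\mu(F^tr)c_{\mu'}(F^tr')$. As $t(\mu+\mu'-1)=0$, formula (\ref{apriori}) bounds the valuation of such a term from below by
\begin{equation}\label{term}
w_\mu(r)+w_{\mu'}(r')-\kappa(\mu)-\kappa(\mu').
\end{equation}
The table shows that $w_\mu(r)+w_{\mu'}(r')\ge d(\bar\mu+\bar\mu')$. For a term coming from $r_{11},r_{22}$, equality holds exactly when $\mu\le1/2\le\mu'$, $r$ is a power of $F$, and $r'$ is a power of $V$. For a term coming from $r_{21},r_{12}$, it holds exactly when $\mu=\mu'=1/2$.

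By (\ref{leg}), the number (\ref{term}) is therefore at least $-\rho$. Call a term {\em critical} if (\ref{term}) equals $-\rho$. This means that equality holds above, and that $\bar\mu$ and $\bar\mu'$ are slopes of edges containing $x$.

\medskip

\noindent{\bf Case 1}: $x$ is a vertex. Then we are not in case (e). Let $\lambda<\lambda'\le1/2$ be the slopes on the two sides of $x$, and take $P=P_+$, $t=0$. The only critical term is
$$c_{\lambda'}(F^d)\,c_{1-\lambda}(V^d)=-c_{\lambda'}(F^{g-x})\,c_\lambda(F^{g-x}).$$
Both factors have excess $0$ by Lemma \ref{edge} (i). Hence $v(\Theta)=-\rho$ for any $J$.

\medskip

\noindent{\bf Case 2}: $x$ is interior to an edge $[g-m,g+m]$ of slope $1/2$. Then we are in case (a) or (b), and $0<d<m$. Take $J=J_0$, $P=P_0$ and $t=m$. By (\ref{apriori}) the two critical terms are
$$-\gamma_{J_0}(x-m)\,\gamma_{J_0}(x+m)\qquad\text{and}\qquad p^d\,\gamma_{J_0}(g-m)\,\gamma_{J_0}(g+m).$$
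The first has valuation greater than $-\rho$ by Lemma \ref{edge} (ii). The second has valuation $-\rho$ by Lemma \ref{edge} (i). Hence $v(\Theta)=-\rho$.

\medskip

\noindent{\bf Case 3}: $x$ is interior to an edge $[j_1,j_2]$ of slope $\lambda<1/2$ and length $l$. Take $P=P_0$. There is a single critical term. By (\ref{apriori}) it equals $-\gamma_J(j)\gamma_J(2x-j)$, where $j$ runs through $\Z$ as $t$ does. Choose $t$ so that $2x-j$ is an end of the edge farthest from $x$. Then $j=j_1-n$ or $j=j_2+n$, where $n=|j_1+j_2-2x|<l$. If $n=0$, then $v(\Theta)=-\rho$ by Lemma \ref{edge} (i).

Let $n>0$. Take $j'$ and $J$ as in Lemma \ref{edge} (iii), put $\delta=\lceil\nu(j')\rceil-\nu(j')$, and compare the values $\Theta_J$ and $\Theta_{J_0}$. For every slope $\mu$ we have $w_\mu(f_J-f_{J_0})\ge\kappa(\mu)+\delta$. So each factor $c_\mu(\cdot)$ changes by an element whose valuation exceeds the bound (\ref{apriori}) by at least $\delta$. Each non-critical term therefore changes by an element of valuation greater than $-\rho+\delta$. Up to sign, the critical term changes by
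$$\big(\gamma_J(j)-\gamma_{J_0}(j)\big)\,\gamma_J(2x-j)+\gamma_{J_0}(j)\,\big(\gamma_J(2x-j)-\gamma_{J_0}(2x-j)\big).$$
The first summand has valuation $-\rho+\delta$ by Lemma \ref{edge} (i) and (iii). The second has larger valuation by Lemma \ref{edge} (ii). Thus $v(\Theta_J-\Theta_{J_0})=-\rho+\delta$. This is an integer and $0\le\delta<1$, so it equals $-\lfloor\rho\rfloor$. One of $\Theta_J$ and $\Theta_{J_0}$ has valuation at most $-\lfloor\rho\rfloor$. \endpf

\noindent{\em End of proof of Theorem} \ref{A}. By (F1) the modules of Proposition \ref{lower} come from abelian varieties, which are principally polarised in cases (a)--(d). For odd $a$ the upper bound is attained by cases (a) and (b), using (\ref{a1}).

Let $a$ be even. By (F3) the $p$-exponent is at least $1$. If $1/2$ is not a slope, the bounds are attained by cases (c), (d) and (e), since $2\nu(g-3/2)=\nu(g-1)+\nu(g-2)$.

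If $1/2$ is a slope, remove two slopes $1/2$ from $\nu$. The new polygon agrees with $\nu$ on $[0,g-1]$, and $a-1\le2\nu(g-1)$. Let $B$ be the extremal principally polarised variety for this polygon and the odd $a$-number $a-1$. Put $A=B\times E$, where $E$ is a supersingular elliptic curve. Then $\bU_B$ is a direct factor of $\bU_A$. So $\pexp(\bU_A)$ is at least $\lfloor2\nu(g-a+1)\rfloor$ if $a\ge4$, and at least $\lfloor2\nu(g-2)\rfloor$ if $a=2$. By (\ref{a2}) this is the required value.

We have constructed a principally polarised variety for each $1\le a\le2\nu(g)$. No larger $a$ occurs, by Proposition \ref{schur}. \endpf

\section{The lengths of $\bU_A$}\label{s4}

\subsection{The length $1$ always occurs}

Let $M$ be any Dieudonn\'e module. Kraft's classification \cite{Kr}, recalled in \cite[\S3.5]{GSY}, gives a finite set $I$, a permutation of $I$ written $i\mapsto i+1$, a function $\epsilon\colon I\to\{0,1\}$, and a basis $(\bar e_i)$ of $M/p$ such that $F\bar e_i=\bar e_{i+1}$ if $\epsilon_i=0$ and $V\bar e_{i+1}=\bar e_i$ if $\epsilon_i=1$. Each cycle of $I$ carries a circular word in the letters $0$ and $1$.

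To distinct $i,j\in I$ we attach the periodic sequence $\delta_t=\epsilon_{i+t}+\epsilon_{j+t}-1$. Call the pair $(i,j)$ {\em good} if $\delta_0\neq0$ and the nearest non-zero term on each side of $\delta_0$ equals $-\delta_0$.

\begin{lem}\label{good}
If the sequence of some pair takes both values $1$ and $-1$, then there is a good pair.
\end{lem}
{\em Proof.} Assume that there is no good pair. By a {\em run} we mean a maximal string of equal letters in a non-constant circular word. Every such word has a run of length $1$, for otherwise the first and the last position of a shortest run form a good pair.

Let $\{i\}$ be a run of length $1$, preceded by a run of length $l$ and followed by a run of length $l'$. Then
\begin{equation}\label{runs}
\text{every other run of the letter $\epsilon_i$ has length at least $l+l'$.}
\end{equation}
Indeed, a shorter run contains a position $j$ from which one leaves it in at most $l$ steps backwards and in at most $l'$ steps forwards, and then $(i,j)$ is good.

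If the word containing $i$ had more than two runs, then $(i-l,i+l')$ would be good by (\ref{runs}). So every non-constant word is $10^l$ or $01^l$ for some $l\ge1$. If there were two non-constant cycles, then (\ref{runs}) would fail for a run of length $1$ in the longer of them. Thus there is at most one. No sequence then takes both values $1$ and $-1$. \endpf

\begin{prop}\label{one}
If $\bU_{\wedge^2M}\neq0$, then $1$ is one of its lengths.
\end{prop}
{\em Proof.} Lift the $\bar e_i$ to $\tilde e_i\in M$. Put $e_i=\tilde e_i$ if $\epsilon_i=0$ and $e_i=V\tilde e_{i+1}$ if $\epsilon_i=1$. Then $p^{-\epsilon_i}Fe_i\equiv e_{i+1}\bmod p$. On $L=\wedge^2M$ we thus have $\varphi=(1+pZ)\varphi_0$, where $Z$ is a linear endomorphism of $L$ and
$$\varphi_0(e_i\wedge e_j)=p^{\epsilon_i+\epsilon_j-1}e_{i+1}\wedge e_{j+1}.$$
The lattice $L'$ and the reduction of $\Phi_L$ modulo $p$ are the same for $\varphi$ and $\varphi_0$. If no sequence took both values $\pm1$, the group attached to $\varphi_0$ would vanish by Proposition \ref{crit}. Then $\Phi_L$ would be invertible modulo $p$, and $\bU_L$ would vanish. So there is a good pair by Lemma \ref{good}.

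After shifting this pair we have $\delta_{-1}=-1$, $\delta_m=1$ for some $m\ge0$, and $\delta_t=0$ in between. Moreover, there is an interval $[t_1,t_2]$, with $t_1=m+1$ or $t_2=-1$, such that $\delta_{t_1-1}=1$, $\delta_{t_2}=-1$, and $\delta_t=0$ in between. Put $b_t=e_{i+t}\wedge e_{j+t}$, and let $b_t^\vee$ be the corresponding coordinate form. Consider the column and the row
$$y=pb_{-1}z^{-1}+\sum_{t=0}^mb_tz^t,\qquad\chi=\sum_{t=t_1}^{t_2}z^{-t}b_t^\vee.$$
The coefficients of $y$ lie in $L'$, and
$$(\varphi-1)y\equiv p\Big(b_{m+1}z^{m+1}-b_{-1}z^{-1}+\sum_{t=0}^mZb_tz^t\Big)\bmod p^2.$$

Let $b$ be any basis vector, and write $\varphi_0b=p^\delta b^+$. The corresponding basis vector of $L'$ is $b$, $b$ or $pb$ for $\delta=0$, $1$ or $-1$. Modulo $p$, the matrix $\varphi-1$ sends it to $b^+z-b$, $-b$ or $b^+z$, respectively. Each of these is killed by $\chi$. So $\chi\Phi_L\equiv0$ and $\Phi_Ly\equiv0$ modulo $p$, where $y$ is now written in the basis of $L'$.

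If no elementary divisor of $\Phi_L$ were equal to $p$, the diagonal form would give $\chi\Phi_Ly\equiv0\bmod p^2$. But modulo $p$ the element $p^{-1}\chi(\varphi-1)y$ is $1$ plus terms of negative degree in $z$ if $t_1=m+1$, and $-1$ plus terms of positive degree if $t_2=-1$. So it is non-zero, and Lemma \ref{smith} finishes the proof. \endpf

\subsection{The set of lengths can have gaps}

Call a real function on $\Z/m$ {\em unimodal} if, going once round the circle from a suitable point, it is first non-increasing and then non-decreasing. Say that $h$ is {\em $\theta$-unimodal} if $0\le h-u\le\theta$ for some unimodal function $u$.

\begin{lem}\label{cyc}
Let $L$ be an F-crystal with a basis $b_t$, $t\in\Z/m$, such that $\varphi b_t=p^{h(t+1)-h(t)}b_{t+1}$ for a function $h\colon\Z/m\to\Z$. Then $\pexp(\bU_L)=\max h-\min h$. If $h$ is $\theta$-unimodal, then at most one Witt factor of $\bU_L$ has length greater than $\theta$.
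\end{lem}
{\em Proof.} The first statement follows from Proposition \ref{crit}, since $P_0=1$.

For the second we may assume that $m\ge2$. Give row $t$ of $\Phi_L$ the height $h(t)$, and column $t$ the height $\min(h(t),h(t+1))$. Arrange the rows and columns alternately round a circle. An entry is non-zero exactly when its row and column are neighbours, and then its valuation is the height of the row minus the height of the column.

Pivoting on an entry of least valuation splits off one elementary divisor and deletes one row and one column. What remains is a $1\times1$ matrix or a matrix of the same shape, with the same heights. Repeat this as long as the size is at least $2$ and the least valuation is at most $\theta$. If we stopped at size at least $2$, there would be four points in cyclic order between which $h$ alternately falls and rises by more than $\theta$. Then $u$ would also fall, rise, fall and rise strictly, which is impossible. So we reach size $1$, and Lemma \ref{smith} applies. \endpf

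For $q\ge1$ let $\epsilon_0\ldots\epsilon_{3q-1}$ be the circular word $0^q(01)^q$. Let $N_q$ be the Dieudonn\'e module with basis $e_i$, $i\in\Z/3q$, and $Fe_i=p^{\epsilon_i}e_{i+1}$. It has slope $1/3$. Its dual $N_q^\vee$ is given by the word $(1-\epsilon_i)$ and has slope $2/3$.

Let $N$ be a direct sum of modules $N_q$. As the words have no two consecutive letters $1$, for $t\ge0$ we have $v(F^{-t})\ge-\lceil t/2\rceil$ on $N$ and $v(F^t)\ge\lfloor t/2\rfloor$ on $N^\vee$. Proposition \ref{crit} gives
\begin{equation}\label{small}
p\,\bU_{\wedge^2N}=0,\qquad p\,\bU_{\wedge^2N^\vee}=0.
\end{equation}

Define the $3q$-periodic function $h_q$ by $h_q(0)=0$ and $h_q(t+1)-h_q(t)=3\epsilon_t-1$. It falls from $0$ to $-q-1$ in steps $-1$, and climbs back in alternate steps $+2$ and $-1$. In particular, it is $1$-unimodal. The crystal $N_q\otimes N_{q'}^\vee$ is a direct sum of $3\gcd(q,q')$ crystals as in Lemma \ref{cyc}, with
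\begin{equation}\label{path}
3h(t)=h_q(t+t_0)-h_{q'}(t)+{\rm const}
\end{equation}
for suitable integers $t_0$.

\medskip

\noindent{\em Proof of Theorem} \ref{B}. (i) Necessity is Proposition \ref{one}. Conversely, let $\Sigma$ be a finite set of positive integers containing $1$. Put
$$N=\bigoplus_{n\in\Sigma}N_{3n-1},\qquad M=N\oplus(N_1^\vee)^{\oplus m},\qquad\text{where }3m={\rm rk}\,N.$$
The Newton polygon of $M$ is symmetric, so $M$ comes from an abelian variety $A$ by (F1).

Take $q=3n-1$ and $q'=1$ in (\ref{path}). Since $h_1$ has values in $[-2,0]$, the function $h$ is $1$-unimodal. Moreover, $3(\max h-\min h)$ differs from $3n$ by at most $2$, so $\max h-\min h=n$. By Lemma \ref{cyc}, the crystal $N_{3n-1}\otimes N_1^\vee$ contributes three factors of length $n$, and otherwise only factors of length $1$. In view of (\ref{small}), the set of lengths of $\bU_A$ is $\Sigma$.

(ii) Put $N=N_{6n}\oplus N_{6n+1}$. The module $N\oplus N^\vee$ has a principal quasi-polarisation, so it comes from a principally polarised abelian variety $A$ of dimension $36n+3$. By (\ref{small}) we only need to study (\ref{path}) for $q,q'\in\{6n,6n+1\}$.

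Let $\tau$ be the $3$-periodic function with $\tau(y)=\max(-y,(y-3)/2)$ for $0\le y\le3$. Then
$$-3/2\le h_q(t)-q\tau(t/q)\le0.$$
The slopes of $\tau$ are $-1$ and $1/2$. Applying this on an arc of length $\phi\in[0,3]$ and on the complementary arc, we get
$$\tau(\phi)\le\tau(y+\phi)-\tau(y)\le\phi/2\le\tau(\phi)+3/2.$$
Take $y=t/q'$ and $\phi=\phi(t)=(t+t_0)/q-t/q'$, read modulo $3$. As $|q-q'|\le1$ and $-1\le\tau\le0$, the values of $3h(t)-q\tau(\phi(t))$ lie in an interval of length $3q/2+4$, which is less than $3(3n+2)$.

If $q=q'$, then $\phi$ is constant, so $\max h-\min h\le3n+1$.

If $q\neq q'$, then $\phi(t)$ goes once round $\R/3\Z$ as $t$ runs through the period $3qq'$. So $\tau(\phi(t))$ is unimodal, and by Lemma \ref{cyc} at most one factor has length greater than $3n+1$. The pair $(t+t_0\bmod3q,\ t\bmod3q')$ runs through all pairs with a given difference modulo $3$. We can therefore put either coordinate at the minimum of its function and the other in $\{0,1,2\}$. This gives
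$$12n-1=q+q'-2\le3(\max h-\min h)\le q+q'+2=12n+3.$$
Hence the longest factor has length $4n$ or $4n+1$. There are six summands with $q\neq q'$, and the theorem follows. \endpf

\section{Open questions}

Theorems \ref{A} and \ref{B} concern the largest length and the set of lengths. They do not determine the possible multiplicities, so \cite[Question 5.1]{GSY} remains open in general. Two narrower questions are the following.

\begin{ques}
What is the least $p$-exponent of $\bU_A$ for a given Newton polygon and a given $a$-number?
\end{ques}

For the supersingular polygon a lower bound is given in \cite[Thm.~F]{Zh}.

\begin{ques}
Which finite sets occur as the set of lengths of $\bU_A$ for a principally polarised abelian variety $A$?
\end{ques}

\end{document}
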